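# No property between bounded clique-width and monadic dependence is decidable from forbidden induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which structural properties of a graph class can be read off a finite list of forbidden induced subgraphs. We prove that no algorithm separates the lists defining a class of bounded clique-width from those defining a class that transduces all graphs. Every property between these extremes is therefore undecidable. This covers bounded twin-width, merge-width and flip-width, smallness, monadic dependence and, unless FPT = AW[∗], the tractability of first-order model checking. The proof stores a computation in two interlaced ternary trees, in such a way that deleting the computation makes the graph simple. Labelled well-quasi-ordering is used to recover this structure from an uncoloured graph.

## 1 Introduction

A hereditary class of graphs is often presented by its forbidden induced subgraphs. We write $\mathrm{Free}(F)$ for the class of graphs with no induced subgraph in $F$, and call it *finitely defined* when $F$ is finite. A basic aim of structural graph theory is to tell from $F$ whether the class is tame.

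For tree-width this has been achieved. Lozin and Razgon [LR22] proved that $\mathrm{Free}(F)$ has bounded tree-width exactly when $F$ meets four explicit families. For clique-width there is a long series of case-by-case classifications [DJP19]. Labelled well-quasi-ordering is also well understood. Dumas and Lopez [DL26] decide it for classes given by an MSO interpretation in trees, and Duron, Mählmann and Toruńczyk [DuMT26] show that it implies bounded clique-width for hereditary classes.

Above clique-width lie twin-width, merge-width, flip-width and finally *monadic dependence*, which says that the class does not transduce all graphs. Dreier, Mählmann and Toruńczyk [DMT24] characterised monadic dependence by explicit families of forbidden induced subgraphs. They also proved that first-order model checking is hard on every hereditary class that lacks it; see [DMT26] for the algorithmic side.

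**Example 1.** The class $\mathrm{Free}(P_4)$ has bounded clique-width. Split permutation graphs are finitely defined and have bounded twin-width but unbounded clique-width [ABLS15, BKTW22]. The class $\mathrm{Free}(K_3,K_{1,4})$ is monadically dependent and has unbounded twin-width [BGKTW22]. The class $\mathrm{Free}(K_3)$ is not monadically dependent.

In view of [LR22, DL26, DMT24], one might hope for a procedure that locates a finitely defined class in this hierarchy.

**Contributions.** We show that even the two ends of the hierarchy cannot be told apart. All Turing machines below are deterministic and run on the empty input.

**Theorem 2.** *There is an algorithm that maps each Turing machine $M$ to a finite set $F_M$ of graphs such that:*

1. *if $M$ accepts, then $\mathrm{Free}(F_M)$ has bounded clique-width;*
2. *if $M$ rejects, then $\mathrm{Free}(F_M)$ is not monadically dependent.*

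No decidable set contains all accepting machines and no rejecting machine. We therefore obtain an analogue of Rice's theorem.

**Theorem 3.** *Let $\mathcal P$ be a property that holds for all finitely defined classes of bounded clique-width, and fails for all those that are not monadically dependent. Then it is undecidable, given $F$, whether $\mathrm{Free}(F)$ has $\mathcal P$.*

**Corollary 4.** *Each of the following properties of $\mathrm{Free}(F)$ is undecidable:*

1. *monadic dependence;*
2. *bounded twin-width, bounded merge-width, and bounded flip-width;*
3. *being small, that is, having at most $n!\,c^n$ labelled $n$-vertex graphs for some $c$;*
4. *having a decidable first-order theory;*
5. *having fixed-parameter tractable first-order model checking, unless* FPT = AW[∗].

The difficulty is heredity: if a computation is written on some vertices, the class also contains the graphs in which these vertices are deleted. We answer this in two ways. First, the computation is written on intervals of a line, which are not vertices, and we prove that large clique-width forces all the intervals of some region to be visible. Second, we allow a subdivided biclique to appear only if each of its long paths traverses an entire rejecting computation.

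The closest precedent we know is Braunfeld's proof, by tilings, that joint embedding is undecidable for finitely defined classes [Bra19]. We use Kari's tiles for the hyperbolic plane [Kar07] and Pouzet's finiteness argument [Pou72]. The interlaced trees were suggested by layered wheels [SiT21]. The subdivided bicliques imitate the flipped crossings of [DMT24], with the computation stored in the flip.

**Outline.** Section 2 collects the standard tools. Section 3 constructs $F_M$ and treats the rejecting case. Section 4 recovers a global structure from an arbitrary $F_M$-free graph. Section 5, the core of the proof, shows that large clique-width of this structure forces a large tiling. Section 6 treats the long paths and completes the proofs. Section 7 lists open questions.

## 2 Preliminaries

**Graphs.** Graphs are finite, simple and undirected. We write $E(x,y)\in\{0,1\}$ for adjacency. A vertex $z$ *distinguishes* $x$ and $y$ if $E(z,x)\ne E(z,y)$. A *module* is a set no two of whose vertices are distinguished from outside it.

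**Transductions.** A transduction colours the vertices with a fixed number of unary predicates, defines new edges by a fixed formula, and takes an induced subgraph. A class is monadically dependent if no first-order transduction produces all graphs from it.

**Bounded clique-width.** We use clique-width only through the following.

**Fact 5** ([CE12, LR04]). *Classes of bounded tree-width have bounded clique-width. Bounded clique-width is preserved by MSO transductions, by disjoint unions, and by attaching any number of trees, each by a single edge.*

A *bramble* is a family of connected vertex sets, any two of which meet or are joined by an edge. A graph has tree-width at least $s$ if and only if it has a bramble that no $s$ vertices cover [ST93].

**Well-quasi-orderings.** By Kruskal's theorem [Kru60], finite rooted ordered trees with labels from a finite set are well-quasi-ordered under injections that preserve labels, least common ancestors and the left-to-right order. A class is *2-well-quasi-ordered* if it is well-quasi-ordered by induced subgraphs when each vertex receives an arbitrary extra bit.

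**Fact 6** ([Pou72]). *A hereditary 2-well-quasi-ordered class of graphs, possibly with finitely many vertex colours, has finitely many minimal forbidden induced subgraphs.*

*Proof.* Delete a vertex from each minimal forbidden graph, and record adjacency to it by the extra bit. Among infinitely many such graphs, one embeds into another whose deleted vertex has the same colour. This embedding extends to the deleted vertices, contradicting minimality. ∎

## 3 From Machines to Forbidden Subgraphs

### 3.1 Tilings

A *tile set* consists of a finite set $Q$ with $\mathsf{Hor}\subseteq Q^2$, $\mathsf{Ver}\subseteq Q^4$ and $\mathsf{Seed},\mathsf{Fin}\subseteq Q$. The *successor* of a word over $\{0,1,2\}$ is the lexicographically next word of the same length.

A *tiling of depth $d$* is a map $\theta\colon\{0,1,2\}^{\le d}\to Q$ such that $(\theta(u),\theta(u0),\theta(u1),\theta(u2))\in\mathsf{Ver}$ for $|u|<d$, and $(\theta(u),\theta(u'))\in\mathsf{Hor}$ whenever $u'$ is the successor of $u$. The words of length $l$ form *row $l$*. The tiling is *winning* if the tile at the empty word is in $\mathsf{Seed}$ and $\theta(0^d)\in\mathsf{Fin}$.

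**Theorem 7** (Hooper [Hoo66], Kari [Kar07]). *From a Turing machine one can compute disjoint closed unit squares $U_i\subseteq\mathbb R^2$ with integer corners, and rational affine maps $x\mapsto A_ix+b_i$ on them, such that the resulting piecewise affine map has an infinite forward orbit if and only if the machine does not halt.*

**Lemma 8.** *From $M$ one can compute a tile set with the following properties. If $M$ accepts, its tilings have bounded depth and none is winning. If $M$ rejects, it has a winning tiling.*

*Proof.* We take the product of two tile sets.

The first is Kari's, adapted to three children, with $\mathsf{Seed}=\mathsf{Fin}=Q$. Apply Theorem 7 to a machine that halts exactly when $M$ accepts. A tile is a tuple $(i,v,c,c')$, where $v$ is a corner of $U_i$ and $c,c'$ come from a finite set specified below. Horizontal neighbours share $i$, and $c'$ of the left tile equals $c$ of the right tile. The vertical constraint is
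$$A_iv+b_i+c=\tfrac13(v_0+v_1+v_2)+c',$$
where $v_0,v_1,v_2$ belong to the children.

In a tiling, the average $x_l$ of $v$ over row $l$ lies in the square of that row, and its image is within $O(3^{-l})$ of $x_{l+1}$. By compactness, tilings of all depths give an infinite orbit. Conversely, given an orbit $(x_l)$, let the $j$th tile of row $l$ have $v=\lfloor (j+1)x_l\rfloor-\lfloor jx_l\rfloor$, $c=c_j$ and $c'=c_{j+1}$, where $x_l\in U_i$ and
$$c_j=A_i\lfloor jx_l\rfloor+jb_i-\tfrac13\lfloor 3jx_{l+1}\rfloor .$$
The norms and denominators of the $c_j$ are computably bounded, which specifies the finite set. So there are tilings of all depths if and only if $M$ does not accept.

The second tile set simulates $M$. Assume that $M$ has a one-way tape and returns to its first square before rejecting. The seed holds the first square of the initial configuration. Each tape square passes, updated, to its left child. The right child of the last tile of a row holds the next tape square, and all other tiles are fillers. A finite automaton reading a row together with its children can check this. We store its states in the tiles, along with inherited flags for the two ends of each row.

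Below a seed, row $l$ then holds the first $l+1$ squares of the $l$th configuration. Let $\mathsf{Fin}$ consist of the tiles showing the rejecting state. A winning tiling exists if and only if $M$ rejects. ∎

Fix this tile set. After adding unused tiles, we identify $Q$ with the set of maps $\{0,1,2\}^r\to\{0,1\}$ for some $r$.

### 3.2 Layouts

A *cell* of type $i\in\{0,1\}$ and level $l\in\mathbb Z$ is an open interval $3^{-l}\,(j+\frac i2,\ j+1+\frac i2)$ with $j\in\mathbb Z$. The thirds $N_0,N_1,N_2$ of a cell $N$ are cells of the same type, called its *children*. Iterating defines $N_u$ for every word $u$. We write $|N|$ for the length of $N$. The next fact is immediate from the definition.

**Fact 9.** *If a cell $B$ contains an endpoint of a cell $N$ of the other type, and $|B|\le|N|$, then this endpoint is the centre of $B$.*

A *labelling* is a map $f$ from cells to $\{0,1\}$ with $f(N_0)=f(N)$ for all $N$.

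**Definition 10.** A *layout* is a finite linearly ordered set of *points* with the following data.

* Each point has a *layer* in $\{1,\dots,8\}$. Points of layer 1 have *type 0*, points of layer 8 have *type 1*, and the others are untyped.
* There is a graph on the points of each type.
* Some pairs $(x,y)$ of consecutive points, lying in consecutive layers, are *links* from $x$ to $y$. If $(x,y)$ and $(y,z)$ are links and $y$ is untyped, then $x$ and $z$ have different layers.
* Some points of layer 1, each incident with at most one link, are *terminals*.

The *graph of the layout* has the given edges and the following further ones. A point $x$ of layer $j$ is adjacent to a point $y$ of layer $j+1$ exactly when $x<y$. Points whose layers differ by 2 are always adjacent.

A *sublayout* is obtained by deleting points, links or terminal marks. A *run* is a sequence of successively linked points. Along a run the layers follow the pattern $1,2,\dots,8,7,\dots,2,1,\dots$ of period 14.

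**Definition 11.** A *realisation* of a layout consists of an increasing map $x\mapsto\hat x$ to the positive irrationals, a labelling $f$, and an integer $D\ge2$. With $\delta=3^{-D}/14$, we require:

* **(R1)** Let $x,y$ have type $i$, and let $N$ be the smallest cell of type $i$ containing $\hat x,\hat y$. Then $E(x,y)=f(N)$ if they lie in $N_0$ and $N_2$, and $E(x,y)=1-f(N)$ otherwise.
* **(R2)** Each link $(x,y)$ has $\hat y=\hat x+\delta$. Each linked point of layer 1 is mapped into $(0,\delta)+3^{-D}\mathbb Z$.
* **(R3)** A terminal with an outgoing link is mapped into $(0,\delta)$, and one with an incoming link into $(1-14\delta,1-13\delta)$.

A layout is *tree-like* if the points of each type are, in order, the leaves of an ordered tree of the following kind. Every inner node has a bit and two or three children. For two leaves, $E$ is the bit of their least common ancestor if they lie below its first and last child, and is the opposite bit otherwise. Realisable layouts are tree-like, as the traces of the cells show.

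### 3.3 Reading a Tiling

A *triad* is a triple $t=(x,y,z)$ of points of one type with $x<y<z$ and $E(x,y)=E(y,z)\ne E(x,z)$. Its *bit* is $E(x,z)$. For $j\in\{0,1,2\}$, let $C_j(t)$ be the set of points that give a triad when substituted for entry $j$ of $t$. Let $C(t)$ be the union of these three sets.

For triads $t,t'$ of different types, write $t\to t'$ if both of the following hold.

* There are $w<v<v'<w'$ with $w,w'\in C_1(t)$ and $v'\in C(t')$, where $v$ has the type of $t'$ and $v\notin C(t')$.
* There are $w<v<v'<w'$ with $w,w'\in C_1(t')$ and $v\in C(t)$, where $v'$ has the type of $t$ and $v'\notin C(t)$.

Write $t\triangleright t''$ if $t\to t'\to t''$ for some $t'$. An *unfolding of depth $d$* is a family $(t_u)$ of triads of type 0, indexed by $\{0,1,2\}^{\le d}$, such that $t_{uj}\subseteq C_j(t_u)$, and $t_u\triangleright t_{u'}$ whenever $u'$ is the successor of $u$. Its *root* is the triad at the empty word.

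**Lemma 12.** *In every realisation:*

1. *The points of a triad $t$ lie in the three children of a cell $N(t)$, whose label is the bit of $t$. The set $C_j(t)$ consists of the points of this type that lie in $N(t)_j$.*
2. *If $t\to t'$, then $N(t')$ is $N(t)$ shifted to the right by half its length.*
3. *In an unfolding with root $t$, we have $N(t_u)=N(t)_u$.*

*Proof.* The points of one type in a cell of that type form a module of the graph on this type. In a triad, $z$ distinguishes $x,y$ and $x$ distinguishes $y,z$. So no two of them share a child of their smallest common cell. Conversely, points in three different children form a triad by (R1). This gives (1).

If $t\to t'$, the left endpoint of $N(t')$ lies in $N(t)_1$ and the right endpoint of $N(t)$ lies in $N(t')_1$. The overlap is thus between one third and two thirds of each cell. Their lengths are powers of 3, hence equal, and Fact 9 gives (2).

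For (3), three adjacent cells of equal length that lie in three different children of a cell must be those children. ∎

A triad *carries* the tile $q$ if it is the root of an unfolding of depth $r+1$ in which $t_{v1}$ has bit $q(v)$ for all $v\in\{0,1,2\}^r$. A *fault* is any of the following.

* **(F1)** An unfolding of depth 1 whose four triads carry a quadruple outside $\mathsf{Ver}$.
* **(F2)** Triads $t\triangleright t'$ carrying a pair outside $\mathsf{Hor}$.
* **(F3)** A triad $t$ that has two terminals in $C(t)$ and carries a tile outside $\mathsf{Seed}$.
* **(F4)** A run starting at a terminal, with points $y_0<y_1<\cdots$ of type 0, such that either $y_j$ is a terminal for some $0<j<3^{r+3}-1$, or $(y_0,y_w,y_{2w})$ carries a tile outside $\mathsf{Fin}$, where $w=3^{r+2}$.

Let $k_0$ be an absolute constant. It must exceed the constant $k_1$ of Lemma 16 and the sizes of the bounded sets that we realise in Sections 5 and 6. None of these numbers depends on $M$ or on $k_0$.

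**Definition 13.** A layout is *admissible* if it has no fault and all its sublayouts with at most $k_0$ points are realisable.

In an admissible layout, an unfolding of depth $d+r+1$ *spells* a tiling of depth $d$: take for $\theta(u)$ the tile that $t_u$ carries through this unfolding.

Admissibility passes to sublayouts. It is decidable, because the realisable layouts with at most $k_0$ points form a fixed finite table. From $r$ we can compute a number $k\ge k_0$ such that every fault is witnessed by at most $k$ points.

### 3.4 The Forbidden Subgraphs

**Definition 14.** A *cover* of a layout $S$ is a graph on a vertex set $V\sqcup K$, together with a map $\pi\colon V\to S$, as follows. Vertices of $V$ are adjacent exactly when their images are adjacent in the graph of $S$. The set $K$ of *connectors* is independent. The *ends* of a connector are its non-neighbours in $V$. Each connector with at least two ends is either

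* a *wire*: it has exactly two ends, lying over the two points of a link; or
* a *hub*: all its ends lie over one terminal.

Distinct wires over the same link have disjoint ends, and so do distinct hubs.

Vertices of $V$ inherit layers and types through $\pi$, and connectors are given layer 0. The *incidence graph* joins each connector to its ends.

An induced subgraph of a cover is a cover, and one may always restrict $S$ to the image of $\pi$. So it is decidable whether an uncoloured graph can be presented as a cover of an admissible layout. **Let $F_M$ be the set of graphs with at most $k_1+9^{k_1}\cdot10k^2$ vertices that cannot.**

**Lemma 15.** *If $M$ rejects, then $\mathrm{Free}(F_M)$ is not monadically dependent.*

*Proof.* Let $\theta$ be a winning tiling of depth $d$. Put $D=d+r+3$ and $\delta=3^{-D}/14$, and pick an irrational $\xi\in(0,\delta)$. Let $S$ be a single run on the points $\xi+j\delta$, for $0\le j\le14(3^D-1)$, starting in layer 1 and with terminals at both ends. Choose a labelling with $f((0,1)_{uv1})=\theta(u)(v)$ for $|u|\le d$ and $|v|=r$. This is possible because these cells are distinct middle children. Define the edges by (R1). Then $S$ is realisable.

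A triad that takes part in $\to$ has two points in its middle child, so its cell has level at most $D-2$. By Lemma 12, a triad carrying a tile therefore has a cell $(0,1)_u$ with $|u|\le d$, and the tile is $\theta(u)$. The triads in (F3) and (F4) have cells $(0,1)$ and $(0,3^{-d})$, and $D\ge r+3$. Thus $S$ has no fault, and all its covers belong to $\mathrm{Free}(F_M)$.

Let $B$ be any bipartite graph of minimum degree at least 2. For each edge of $B$, take a copy of the points of $S$, joined by wires. For each vertex on the first side of $B$, add a hub whose ends are the first points of the copies of its edges. Do the same for the second side, with the last points. The incidence graph of this cover is $B$ with every edge subdivided a fixed number of times. A single first-order transduction recovers every such $B$, and these graphs transduce all graphs. ∎

## 4 From Graphs Back to Layouts

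A graph in $\mathrm{Free}(F_M)$ is only locally a cover, and it comes with neither layers nor an order. In this section we recover both.

Let $\mathcal D_\lambda$ be the class of layered covers of tree-like layouts with no point in layer $\lambda$. Let $\mathcal D$ be the class of graphs underlying $\mathcal D_1\cup\dots\cup\mathcal D_8$. These hereditary classes depend on neither $M$ nor $k_0$.

**Lemma 16.** *The class $\mathcal D$ has bounded clique-width. There is a constant $k_1$ bounding the minimal forbidden induced subgraphs of $\mathcal D$ and of each $\mathcal D_\lambda$.*

*Proof.* Adjacency between layers below $\lambda$ and layers above $\lambda$ depends only on the layers, and no link joins them. We encode each of these two sides by a tree.

On one side, the maximal runs are intervals with at most 13 points, at most one of them typed. Start from the tree of the typed points, and replace its leaves by binary trees so that the new leaves are the maximal runs, in order. If there is no typed point, use any binary tree on the runs. Label inner nodes by their arity and bit, and give the runs a label of their own.

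Below each run, hang the components of the incidence graph that lie over it. Each has at most one hub, so it is a tree of bounded diameter. Label each of its vertices by its depth below the run, its layer, and the index of its image in the run, if it has one.

The cover is determined by the two trees and the number of connectors without ends, through a fixed MSO transduction. This bounds the clique-width. An embedding as in Kruskal's theorem respects child positions above the runs, because of the arity labels. It respects parenthood below the runs, because of the depth labels. It therefore induces an embedding of covers, also when the vertices have extra bits. So all the classes are 2-well-quasi-ordered, and Fact 6 applies. ∎

From now on, fix $G\in\mathrm{Free}(F_M)\setminus\mathcal D$.

**Lemma 17.** *The vertices of $G$ can be given layers, using all of $1,\dots,8$, such that every set of at most $10k^2$ vertices induces, with these layers, a cover of an admissible layout.*

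We call such a presentation of a small set a *chart*.

*Proof.* In a cover, vertices $a_1,\dots,a_8$ of layers $1,\dots,8$ determine the layer of every other vertex. Indeed, a connector is adjacent to at least six of them, and any other vertex to at most five. Moreover, layers $j<j'$ are told apart by $a_{j-2}$ if $j\ge3$, by $a_{j'+2}$ if $j'\le6$, and by $a_{j+2}$ otherwise.

Choose $X$ with $|X|\le k_1$ and $G[X]\notin\mathcal D$. Every presentation of $G[X]$ as a cover of an admissible layout uses all eight layers, since the image of $X$ is realisable and hence tree-like. Extend each layering $\chi$ of $X$ that uses all eight layers to $G$ by the rule above, arbitrarily where the rule gives no answer.

Suppose each extension fails on a set $Y_\chi$ of at most $10k^2$ vertices. By the definition of $F_M$, the set $X\cup\bigcup_\chi Y_\chi$ induces a cover of an admissible layout. Its layering restricts to some $\chi$ on $X$, so it agrees with the extension of $\chi$ on $Y_\chi$. This is a contradiction. ∎

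Let $L_j$ be layer $j$, let $V=L_1\cup\dots\cup L_8$, and let $H=G[V]$.

**Lemma 18.** *The graph $H$ is the graph of a tree-like layout with these layers.*

*Proof.* For vertices in consecutive layers, adjacency prescribes which comes first; denote this by $<$. Charts exclude cycles $x<y<x'<y'<x$ with $x,x'$ in the same layer. So each layer next to $L_j$ induces a strict weak order on $L_j$, and the two orders never disagree. For $1<j<8$, choose a linear order on $L_j$ extending both.

By Lemmas 16 and 17, $H-L_8\in\mathcal D_8$. This gives an order on $L_1$ that is consistent with $L_2$ and admits a tree. (Fibres of $\pi$ are independent modules, so they can be expanded into subtrees.) Order $L_8$ symmetrically.

Each $L_j\cup L_{j+1}$ is now a tournament without directed triangles, hence a linear order. These orders agree on their overlaps and can be merged one after another. ∎

Fix this order on $V$. A chart need not respect all of it, so we isolate the part that it does respect. Write $x\prec y$ if there is an increasing sequence from $x$ to $y$, with at least one step, whose successive terms lie in consecutive layers. A shortest such sequence has at most nine terms. Every chart containing it has $\pi(x)<\pi(y)$.

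A *placement* of a set of typed vertices is a labelling together with a map $x\mapsto\hat x$ to the positive irrationals such that $x\prec y$ implies $\hat x<\hat y$, and (R1) holds for vertices with distinct images.

**Lemma 19.** *Every set of at most $k_0$ typed vertices has a placement. Every subset of $V$ that is linearly ordered by $\prec$ forms an admissible layout, without links or terminals.*

*Proof.* Given at most $k$ vertices, add a shortest witnessing sequence for each pair related by $\prec$, and take a chart. Restrict its layout to the images of the given vertices. This restriction is admissible, and it is realisable if there are at most $k_0$ of them. ∎

## 5 Thick Intervals

The goal of this section is the following statement.

**Lemma 20.** *For every $d$ there is $c$ such that, if $H$ has clique-width more than $c$, then there is a tiling of depth $d$.*

Cut $V$ greedily from the left into *rounds*, which are shortest intervals meeting all eight layers. Group the rounds into *blocks* of thirteen, numbered by *positions* $1,\dots,L$. The last block absorbs whatever remains, and with fewer than thirteen rounds there is a single block.

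In the seventh round of block $p$, choose a *marker* $m_p$ of type $p\bmod2$. Two typed vertices in different blocks are comparable under $\prec$ as soon as one is a marker, since six rounds separate them. In particular, the markers form an admissible layout.

Let $T_i$ be the tree on the vertices of type $i$. We identify a node with its set of leaves, which is a module of the graph on type $i$. By rotations, we may assume that no binary node has as its right child a binary node with the same bit.

Let $\alpha(X)$ and $\omega(X)$ be the positions of the first and last leaf of a node $X$. We say that $X$ *surrounds* $p$ if $\alpha(X)<p<\omega(X)$. For nodes of the same tree, write $X\Supset Y$ if $\alpha(X)<\alpha(Y)$ and $\omega(Y)<\omega(X)$. Let $d_i(p)$ be the largest length of a $\Supset$-chain of nodes of $T_i$ surrounding $p$. Dropping the innermost node shows that $|d_i(p+1)-d_i(p)|\le1$.

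**Definition 21.** An interval $I$ of positions is *$n$-thick* if, for every $p\in I$,
$$d_0(p)+d_1(p)\ \ge\ \min_I d_0+\min_I d_1+n .$$

Lemma 20 is the combination of Lemmas 22 and 26 below.

### 5.1 Decomposing Without Thick Intervals

**Lemma 22.** *If no interval is $n$-thick, the clique-width of $H$ is bounded in terms of $n$.*

*Proof.* **An auxiliary graph.** Splitting off the last vertex of each round cuts every block into boundedly many *segments*, each of which misses some layer. In a segment, fix a missing layer. Assign the vertices of lower layers to side 0 and those of higher layers to side 1. Vertices of type $i$ are on side $i$.

Insert the untyped vertices of side $i$ into $T_i$, respecting the order, by replacing leaves of the same block with binary trees. Let $\Gamma$ consist of the two extended trees, a path on the positions $1,\dots,L$, and an edge from each leaf to its position.

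Then $H$ is a fixed MSO transduction of $\Gamma$. Edges within a type are read in the trees. Vertices in different segments are compared using the path and a label for the segment. Vertices of consecutive layers in one segment are on the same side, and are compared in its tree. By Fact 5, it suffices to bound the tree-width of $\Gamma$.

**Minima of $d_i$.** For an interval $I$, some chain of $\min_I d_i$ nodes surrounds all of $I$. This is clear if every node that surrounds a position of $I$ surrounds them all. Otherwise, let $X$ be a maximal node that does not. One of $\alpha(X),\omega(X)$ lies in $I$. Every node surrounding that position properly contains $X$, and so surrounds all of $I$.

**Separators.** Call $J=[g,g']$ an *arch* if $d_0+d_1$ is at least as large at each interior position as at both ends. We claim that some set $\Sigma_J$ of at most $s=8n+6$ vertices, including $g$ and $g'$, separates the interior positions of $J$ from the positions outside $J$.

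If not, Menger's theorem gives more than $8n+4$ disjoint paths between them in $\Gamma-\{g,g'\}$. We may assume that the interior of each path lies in one tree. By symmetry, $2n+2$ of them run through the same tree $T_i$, from positions $p_j<g$ to positions $q_j\in(g,g')$.

Their top nodes surround $g$, so we can number them $X_1\supsetneq X_2\supsetneq\cdots$. Path $j$ avoids $X_{j+1}$, so its two leaves lie on either side of $X_{j+1}$. Hence
$$p_j\le\alpha(X_{j+1})\le p_{j+1},\qquad q_{j+1}\le\omega(X_{j+1})\le q_j .$$
The $p_j$ are distinct, as are the $q_j$, so $X_j\Supset X_{j+2}$.

Every node of $T_i$ surrounding all of $I=[g,g'-1]$ contains $X_2$. Appending $X_4,X_6,\dots,X_{2n+2}$ to a chain of such nodes gives $d_i(g)\ge\min_I d_i+n$. As $g$ minimises $d_0+d_1$ on $I$, this interval is $n$-thick. This contradiction proves the claim.

**Tree-width.** Suppose that $\Gamma$ has a bramble that $3s+2$ vertices cannot cover. For $|\Sigma|\le3s$, let $\beta(\Sigma)$ be the component of $\Gamma-\Sigma$ containing the members that avoid $\Sigma$. It contains a position. Otherwise it would be a tree, and two more vertices would cover the bramble.

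Call an arch $J$ *big* if $\beta(\Sigma_J)$ contains an interior position of $J$. The arch $[1,L]$ is big. Split a big arch $J$ at an interior position minimising $d_0+d_1$, obtaining arches $J'$ and $J''$. A position in $\beta(\Sigma_J\cup\Sigma_{J'}\cup\Sigma_{J''})$ is interior to $J'$ or to $J''$, so one of them is big. This descent cannot continue forever. Hence $\Gamma$ has tree-width less than $3s+2$. ∎

### 5.2 Finding a Tiling in a Thick Interval

A *sample* is a set of typed vertices whose size is bounded by an absolute constant. A statement is *forced* if it holds in all placements of some sample. Each step below combines a bounded number of forced statements. They can therefore be read in a single placement, which exists by Lemma 19.

Put $\varepsilon=1/1000$ and $Z_p=[\hat m_{p-4},\hat m_{p+4}]$. For positions $a<b$ of parity $i$, let $N(a,b)$ be the smallest cell of type $i$ containing $\hat m_a$ and $\hat m_b$.

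**Definition 23.** Such a pair $(a,b)$ is a *window* of type $i$ if a sample consisting of $m_{a-4},m_a,m_b,m_{b+4}$ and at most three more vertices forces $\hat m_{a-4},\hat m_{b+4}\notin N(a,b)$.

The endpoints of the cell of a window thus lie in $Z_a$ and $Z_b$. The fixed size in this definition keeps samples from growing when we iterate.

**Lemma 24.** *Suppose $d_i(p)\ge d_i(q)+50$. Then there is a window $(u,v)$ of type $i$ with $u+4\le p\le v-4$ and $d_i(u),d_i(v)\le d_i(q)+50$, for which it is forced that*
$$|Z_p|\le|N(u,v)|\le\varepsilon\,|\hat m_p-\hat m_q| .$$

*Proof.* Call a node $W$ of $T_i$ *rigid* if it is ternary, or if it is binary and has a binary parent with the opposite bit. Let $x,y$ be its first and last leaves. Let $z$ be a leaf of its middle child in the first case, and of its sibling in the second. Then $E(x,z)=E(y,z)\ne E(x,y)$.

Consider a placement including $x,y,z$ with $\hat x<\hat y$, and let $N$ be the smallest cell of type $i$ containing $\hat x,\hat y$. We claim that a vertex $w\notin W$ of type $i$ can be placed in $N$ only between $\hat x$ and $\hat y$.

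First, $\hat z$ shares a child of $N$ with neither $\hat x$ nor $\hat y$. Suppose $\hat w$ shares a child with $\hat x$. As $W$ is a module,
$$E(w,x)=E(w,y)=E(x,y)\ne E(x,z)=E(w,z).$$
If $W$ is ternary, this contradicts $x,z\in W$. If $W$ is binary, then $w$ lies in its parent, hence in its sibling, and so $E(w,x)=E(z,x)$, again a contradiction. Likewise $\hat w$ shares no child with $\hat y$. Finally, $w$ does not distinguish $x,y$, so it can lie in the remaining child only if that is the middle one. This proves the claim.

Apply the claim to the nearest markers of type $i$ in blocks before $\alpha(W)$ and after $\omega(W)$. The left endpoint of $N$ lies between $\hat m_{\alpha(W)-2}$ and $\hat m_{\alpha(W)+1}$, and symmetrically on the right.

Now take a longest chain $X_1\Supset X_2\Supset\cdots$ surrounding $p$, and put $s=d_i(q)$. The path from $X_j$ down to $X_{j+1}$ enters some child that is not a first child. By our normalisation of $T_i$, it therefore contains a rigid node $W_j$.

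Consider the nine nodes $W_{s+4},W_{s+8},\dots,W_{s+36}$. From each to the next, both ends move inwards by at least three positions. So their cells are nested, share no endpoint, and contain $\hat m_p$. The first cell misses $\hat m_q$, because $X_{s+1}$ does not surround $q$. The second is at distance at least its own length from both endpoints of the first, so its length is at most $|\hat m_p-\hat m_q|$. The cell of $W=W_{s+36}$ is at least $3^7$ times smaller still.

Let $u,v$ be the first and last positions of parity $i$ that $W$ surrounds. They form a window, witnessed by the vertices $x,y,z$ of $W$, and $N(u,v)$ lies in the cell of $W$. As the chain has length at least $s+50$, we have $u+4\le p\le v-4$.

A chain surrounding $\alpha(W)$ consists of nodes containing $W$. After dropping its innermost node, it can be continued by $X_{s+37},X_{s+38},\dots$. Maximality gives $d_i(\alpha(W))\le s+37$, so $d_i(u)\le s+39$. The same holds for $v$. ∎

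Fix a $(2\ell+50)$-thick interval $I$, and put $h_i=d_i-\min_I d_i$. A position $p\in I$ is *$i$-low* if $h_i(p)\le\ell$. If $p$ is $i$-low and $q$ is $(1-i)$-low, thickness lets us apply Lemma 24 to $(p,q)$ with type $1-i$. In particular it is forced that
$$|Z_p|\le\varepsilon\,|\hat m_p-\hat m_q|. \tag{1}$$

A window $(a,b)$ of type $i$ has *rank at most $\rho$* if $[a,b]\subseteq I$, if $h_i(a),h_i(b)\le\rho$, and if $h_{1-i}(q)\le\rho$ for some $q\in[a,b]$.

**Lemma 25.** *Let $A=(a,b)$ be a window of type $i$ and rank at most $\rho\le\ell-50$. There are a triad of markers $t_A=(m_a,m_{a'},m_b)$ and windows*
$$A_0=(a,a'-2),\qquad A_1=(a',b'),\qquad A_2=(b'+2,b)$$
*of rank at most $\rho+50$, with $h_i(a'-2)\le h_i(a)+3$. It is forced that the two end markers of $A_j$ lie in $N(A)_j$, within $\varepsilon|N(A)|$ of its respective endpoints. In particular, $N(A_j)=N(A)_j$.*

*Proof.* Put $x=m_a$, $y=m_b$, $N=N(A)$ and $\varphi=E(x,y)$. Let $q$ be as in the definition of rank. We use the following observation, obtained by dropping three nodes from a chain.

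(∗) If $p\ge a$ has parity $i$, and every node of $T_i$ containing $m_p$ and $m_{p+2}$ contains $x$, then $d_i(p),d_i(p+2)\le d_i(a)+3$.

By (1), $\hat x\in N_0$ and $\hat y\in N_2$. Thus all the *spine cells* $N,N_0,N_{00},\dots$ have label $\varphi$.

**A marker in a middle child.** Apply Lemma 24 to $(a,q)$, obtaining a window $(u,v)$ of type $1-i$ with cell $B$. This cell is too short to reach $\hat m_q$, so $a<v<q$, and $v$ is $(1-i)$-low. By Fact 9, $B$ is centred at the left endpoint of $N$. Its right endpoint is therefore the centre of the spine cell $N^*$ of length $|B|$.

By (1) for $a$ and $v$, both $Z_a$ and $Z_v$ have length at most $\varepsilon|B|$. Hence $\hat x\in N^*_0$ and $Z_v\subseteq N^*_1$. In particular, $E(x,m_{v+1})\ne\varphi$.

**The triad.** Among the markers of type $i$ in $(x,y]$, let $z$ be the last with $E(x,z)\ne\varphi$. Let $e$ be the last one in $[z,y]$ that equals $z$ or satisfies $E(z,e)\ne\varphi$. We claim that $e=y$, so that $(x,z,y)$ is a triad.

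Otherwise write $e=m_p$ and $e^+=m_{p+2}$. Then
$$E(x,e^+)=E(z,e^+)=\varphi. \tag{2}$$
A module containing $e$ and $e^+$ contains $z$, and therefore $x$. By (∗), $p$ is $i$-low.

The smallest cell $N'$ of type $i$ containing $\hat x$ and $\hat z$ is a spine cell containing $N^*$, with $\hat x\in N'_0$ and $\hat z\in N'_1$. It contains $\hat e$, since $e$ equals $z$ or distinguishes $x,z$. By (2), $\hat e^+$ lies in neither $N'_1$ nor $N'_2$. So $N'\neq N$, and $N'$ is the left child of a spine cell. By (2) again, $\hat e^+$ is not in the middle child of that cell. Therefore
$$|Z_p|\ge\hat e^+-\hat e\ge|N'|\ge|\hat m_p-\hat m_v|,$$
contradicting (1).

**The three windows.** Let $m_{a'}$ and $m_{b'}$ be the first and last markers in $C_1(x,z,y)$. The vertex $x$ distinguishes $m_{b'},m_{b'+2}$. The vertex $y$ distinguishes $m_{a'-2},m_{a'}$, and $x$ distinguishes $m_{a'},y$. By (∗), $h_i\le h_i(a)+3$ at each of $a'-2,a',b',b'+2$. Now (1) gives the stated locations of the end markers.

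Each $A_j$ is a window witnessed by $t_A$, since membership in $C_j(t_A)$ does not depend on the placement. Finally, apply Lemma 24 to the left end of $A_j$ and $q$. The resulting window has a cell of length at most $\varepsilon|N|$. Its right end is thus a position inside $A_j$ at which $h_{1-i}\le\rho+50$. ∎

**Lemma 26.** *For every $d$ there is $n$ such that an $n$-thick interval yields a tiling of depth $d$.*

*Proof.* Take $\ell$ large. Windows $A,U$ of different types are *aligned* if it is forced that $N(U)$ is $N(A)$ shifted to the right by half its length.

**A first aligned pair.** Choose $i$ and $p<q$ in $I$ with $h_i(p)=0=h_{1-i}(q)$. We apply Lemma 24 three times.

* For $(p,q)$ it gives a window with right end $v\in(p,q)$, where $h_{1-i}(v)\le50$.
* For $(v,p)$ it gives a window $A=(a,b)$ of type $i$ around $v$.
* For $(a,v)$ it gives a window $U=(u',v')$ of type $1-i$ around $a$.

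The length bounds imply $p<u'<a<v'<v<b<q$. Hence $A$ has rank at most 50 and $U$ has rank at most 100. By Fact 9, the centre of $N(U)$ is the left endpoint of $N(A)$, and so lies in $Z_a$.

Follow the windows $A,A_0,A_{00},\dots$ as long as they contain $v'$. They all have left end $a$, so $h_i\le53$ at their right ends, and they have rank at most 100. Let $A^*$ be the last one, and put $\Delta=\hat m_{v'}-\hat m_a$. By Lemma 25, $|N(A^*)|/4<\Delta<|N(A^*)|$. By (1), $|N(U)|/2$ differs from $\Delta$ by at most $2\varepsilon\Delta$. The two lengths are powers of 3, so they are equal. The left endpoint of $N(A^*)$ lies in $Z_a\subseteq N(U)$. By Fact 9, the pair $U,A^*$ is aligned.

**Propagation.** Let $A=(a,b)$ and $U=(u,v)$ be any aligned pair of ranks at most $\ell-50$. By (1), $Z_u$ is an interval of length at most $\varepsilon|N(A)|$ containing the centre of $N(A)$. So $m_{u-4}\notin C(t_U)$ and $m_u\in C(t_U)$ lie between the end markers of $A_1$. Symmetrically, $m_b$ and $m_{b+4}$ lie between the end markers of $U_1$. Hence $t_A\to t_U$ in the layout of markers.

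Conversely, by Lemma 12, the relation $t_A\to t_U$ forces alignment with a sample of at most fourteen markers. We abbreviate it to $A\to U$. As long as the ranks are at most $\ell-100$, Lemma 25 shows that $A\to U$ implies
$$A_1\to U_0\to A_2\to U_1 .$$
One of $U_0,A_2$ has type 0, so we obtain a window of type 0 that has both a predecessor and a successor under $\to$. Moreover, $U\to A\to U'$ implies
$$U_1\to A_0\to U_2\to A_1\to U'_0\to A_2\to U'_1,$$
and $A\to U'\to A'$ implies $A_2\to U'_1\to A'_0$.

By induction, the triads of the iterated subwindows of that window form an unfolding. Ranks grow by at most 50 per level, so for large $\ell$ we reach depth $d+r+1$. The markers form an admissible layout, and the unfolding spells a tiling of depth $d$. ∎

## 6 Bounded Clique-Width

It remains to put the connectors back. We first show that a run cannot avoid the computation.

**Lemma 27.** *Let $S$ be an admissible layout consisting of a single run.*

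1. *If $S$ is long enough in terms of $d$, there is a tiling of depth $d$.*
2. *If the ends of $S$ are two distinct terminals, there is a winning tiling.*

*Proof.* Trim $S$ so that it starts and ends in layer 1. Let $x_1<\dots<x_{\mu-1}$ be its typed points. Their types alternate, and $\mu$ is even. For $w\in\{9,27,81,\dots\}$, call $(c,w)$ *eligible* if $0\le c\le\mu-2w$, and put
$$t(c,w)=(x_{c+1},\ x_{c+1+2w/3},\ x_{c+1+4w/3}).$$
Call the pair *exact* if this is a triad and each $C_j$ consists of the $w/3$ consecutive points of its type that start at entry $j$.

If $(c,w)$ and $(c+w,w)$ are exact, then $t(c,w)\to t(c+w,w)$. The witnesses are $x_{e-2},x_{e-1},x_{e+1},x_{e+2}$, for $e=c+w$ and for $e=c+2w$.

We claim that there are integers $o_w$, with $o_{3w}\equiv o_w\pmod w$, such that every eligible $(c,w)$ with $c\equiv o_w\pmod w$ is exact.

For $w=9$, take up to nine consecutive eligible values of $c$, and realise a bounded stretch of the run around them. By (R2), each $\hat x_{c+1}$ lies in the left half of a level-$D$ cell of its own type. The left endpoints of these cells are consecutive multiples of $3^{-D}/2$. The pair $(c,9)$ is exact precisely when its endpoint is a multiple of $9\cdot3^{-D}/2$. So among nine consecutive eligible values exactly one is exact, and among fewer at most one. This gives $o_9$.

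For the step from $w$ to $3w$, take up to three consecutive values $c\equiv o_w\pmod w$ that are eligible for $3w$. Realise the corresponding chain of triads $t(c,w)\to t(c+w,w)\to\cdots$ with its witnesses. By Lemma 12, their cells have a common length $\lambda$, and their left endpoints are consecutive multiples of $\lambda/2$.

The triple $t(c,3w)$ is a triad precisely when the cells of $t(c,w)$, $t(c+2w,w)$ and $t(c+4w,w)$ are siblings, and in that case $(c,3w)$ is exact. This happens precisely when the left endpoint of the first of them is a multiple of $3\lambda/2$. So among three consecutive values exactly one is exact, and among fewer at most one. This gives $o_{3w}$ and proves the claim.

Consequently, if $w=3^l$ and $c\equiv o_w\pmod w$ is even and eligible, then $t(c,w)$ is the root of an unfolding of depth $l-2$. Such a $c$ exists when $\mu\ge4w$. This proves (1).

For (2), the absence of (F4) gives $\mu\ge2\cdot3^{r+3}$. By (R3), the pairs $(0,9)$ and $(\mu-18,9)$ are exact, so $0\equiv\mu\equiv o_9\pmod 9$.

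Suppose $0\equiv\mu\equiv o_w\pmod w$ and $\mu>2w$. Note that $2w$ divides $\mu$. Realise the first and last fifteen points of $S$, together with the first few and last few triads for $w$ and their witnesses. The cell of $t(0,w)$ contains $\hat x_1$ and $\hat x_3$, so its left endpoint is 0. The cell of $t(\mu-2w,w)$ contains $\hat x_{\mu-3}$ and $\hat x_{\mu-1}$ but not $\hat x_1$, so its right endpoint is 1. Two cells of equal length cannot divide $(0,1)$ in halves, so $\mu\ge6w$. The criterion above shows that $(0,3w)$ and $(\mu-6w,3w)$ are exact. Hence $0\equiv\mu\equiv o_{3w}\pmod{3w}$.

This induction ends with $\mu=2\cdot3^l$ and $(0,3^l)$ exact. The unfolding of $t(0,3^l)$ spells a tiling of depth $l-r-3$. Its root tile is in $\mathsf{Seed}$, since (F3) is absent. Its bottom left tile is carried by $t(0,3^{r+3})$, and is in $\mathsf{Fin}$, since (F4) is absent. ∎

*Proof of Theorem 2.* The set $F_M$ is computable from $M$, and Lemma 15 gives the second item.

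Suppose that $M$ accepts. By Lemma 8, tilings have bounded depth and none is winning. Let $G\in\mathrm{Free}(F_M)$. By Lemma 16 we may assume $G\notin\mathcal D$. By Lemma 20, the clique-width of $H$ is then bounded in terms of $M$.

Call two vertices of $V$ *twins* if they have the same layer and the same neighbours in $H$. Charts show that the connectors of $G$ are independent, and that each connector with at least two ends is of one of two kinds. A *wire* has exactly two ends, in consecutive layers; we call the earlier its tail and the later its head. A *hub* has ends that are twins in layer 1. Charts also show that each vertex is the tail of at most one wire, the head of at most one wire, and an end of at most one hub. An end of a hub meets at most one wire.

The wires therefore form disjoint paths, each increasing for $\prec$. Regard such a path as a run, with the ends of hubs as terminals. It is admissible by the proof of Lemma 19: add to the chart the relevant wires, the hubs, and a second end of each hub. By Lemma 27, these paths have bounded length and each meets at most one hub. Thus the incidence graph of $G$ is a forest whose components have bounded diameter.

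We next show that the effect of wires on twin classes is definable in $H$. Fix consecutive layers $j,j'$, and consider two wires $(x,y)$ and $(x',y')$ from $L_j$ to $L_{j'}$. If $x<y'$ and $x'<y$, every chart containing them has $\pi(x)=\pi(x')$ and $\pi(y)=\pi(y')$, because links join consecutive points. In that case $x,x'$ are twins, and so are $y,y'$. Otherwise one wire lies entirely before the other.

Mark the twins of the tails and the twins of the heads of these wires. A marked $x\in L_j$ and a marked $y\in L_{j'}$ are then twins of the ends of one such wire exactly when $x<y$ and there are no marked $y'\in L_{j'}$ and $x'\in L_j$ with $x<y'<x'<y$. This is a first-order condition in $H$.

Form $H^+$ from $H$ and a disjoint copy of the incidence forest. In each component that meets $V$, join one copy of a vertex of $V$ to its original. By Fact 5, $H^+$ has bounded clique-width.

Every copy of a vertex of $V$ is reached from the attached vertex of its component through boundedly many wires and hubs. So the twin class of its original is first-order definable in $H^+$, using finitely many unary predicates. Twin classes determine the edges within $V$, and the forest determines the edges at connectors. Hence $G$ is a fixed transduction of $H^+$, and has bounded clique-width. ∎

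*Proof of Theorem 3.* If $\mathcal P$ were decidable, the set of machines $M$ for which $\mathrm{Free}(F_M)$ has $\mathcal P$ would be a decidable set containing all accepting machines and no rejecting machine. ∎

*Proof of Corollary 4.* We check the hypothesis of Theorem 3. Each of the following implies the next: bounded clique-width, bounded twin-width, bounded merge-width, bounded flip-width, monadic dependence [BKTW22, DT25, Tor23]. Classes of bounded twin-width are small [BGKTW22], and small hereditary classes are monadically dependent [DMT24]. This gives the first three items.

A finitely defined class of bounded clique-width has a decidable first-order theory and fixed-parameter tractable model checking [CE12]. A hereditary class that is not monadically dependent interprets all graphs and has AW[∗]-hard model checking [DMT24]. Its theory is undecidable by Trakhtenbrot's theorem. This gives the last two items. ∎

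## 7 Concluding Remarks

The range covered by Theorem 3 has decidable properties on both sides. Below it lies bounded tree-width [LR22]. Above it lies bounded VC-dimension, which holds exactly when $F$ contains a bipartite graph, a co-bipartite graph and a split graph. Within the range, a characterisation by forbidden patterns may exist, as it does for monadic dependence [DMT24], but it cannot be turned into a test on $F$.

The sets $F_M$ are very large, and we have not computed the constants $k_0$ and $k_1$. We do not know whether Theorem 3 still holds when the number of forbidden graphs is fixed.

Our classes always contain all cographs and all half-graphs. The proof therefore says nothing about monadic stability or linear clique-width. Branching trees seem essential to Section 5, which suggests that the linear case is different.

**Conjecture 28.** It is decidable whether a finitely defined class has bounded linear clique-width.
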